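# Continuous models and the completeness of the untyped λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honsell asked in 1983 whether a cpo model that represents all its continuous self-maps can have exactly λβ or λβη as its theory. We show that the answer is yes for ω-complete partial orders and ω-continuous maps. It remains yes if completeness and continuity are required for all directed sets up to any prescribed cardinality.

For the usual classes of domains the answer is no, in a strong form. Every nontrivial reflexive Scott domain, continuous lattice or countably based continuous domain has a Π⁰₂-hard equational theory. So does every nontrivial stable, strongly stable or relational model. Moreover, a single equation consistent with λβη fails in all these models.

## 1. Introduction

Ghilezan, Ivetić, Lescanne and Likavec [GILL11] characterise strong normalisation in eight λ-calculi by intersection types, and propose using intersection types to build models. A basic question about such models is open already for the ordinary λ-calculus: can a continuous model identify only the convertible terms? This is Problem 22 of the TLCA list [Hon07], first published in [HR92]:

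> Is there a continuously complete CPO model of the λ-calculus whose theory is precisely λβη or λβ?

"Continuously complete", or *reflexive*, means that every continuous self-map is represented by an element. There are two companion questions.

- Berline, Manzonetto and Salibra conjectured that no model in Scott's semantics or its refinements has a recursively enumerable (r.e.) equational theory [BMS09, Conjecture 1].
- Honsell and Plotkin asked whether every equation consistent with the λ-calculus has a Scott model [HP09].

### Previous results

On the positive side, Di Gianantonio, Honsell and Plotkin [DHP95] built a model with theory λβη using ω₁-continuous maps. Such maps need not preserve suprema of increasing sequences. Honsell and Plotkin [HP09] proved completeness for pointed ω-cpo models that are not required to represent all continuous maps.

On the negative side, no graph model has theory λβ [BS08]. No *effective* model has theory λβ or λβη, and no effective stable or strongly stable model has an r.e. equational theory [BMS09]. Carraro and Salibra [CS09] obtained incompleteness of *extensional* reflexive Scott domains for λβη, and non-enumerability of their *order* theories. Non-enumerability of *equational* theories is left open in [BMS09] even for graph models.

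### New results

Let κ be an infinite cardinal. A **κ-cpo** is a poset with a least element in which every directed set of size at most κ has a supremum. A **κ-continuous** map is a monotone map preserving these suprema. We write [D→D] for the κ-cpo of all κ-continuous self-maps, ordered pointwise. For κ = ℵ₀ these are exactly the ω-cpos and the ω-continuous maps.

**Theorem A.** For every infinite cardinal κ there is a κ-cpo D with

1. an isomorphism D ≅ [D→D] whose theory is exactly λβη;
2. a second reflexive structure whose theory is exactly λβ.

The second theorem concerns the *finitely approximable* models defined in Section 6. They include:

- all reflexive FS-domains, hence all reflexive Scott domains and continuous lattices, all graph models and all reflexive filter models;
- all reflexive countably based continuous domains;
- all stable models on dI-domains, strongly stable models, and relational models.

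No effectivity or extensionality is assumed. Put **T** = λxy.x, **F** = λxy.y, **I** = λx.x and ⟨M,N⟩ = λz.zMN.

**Theorem B.**

1. There is a computable sequence of closed equations such that, in every nontrivial finitely approximable model, the k-th equation holds if and only if the k-th partial recursive function is total. Hence the theory of every such model is Π⁰₂-hard.
2. For every consistent r.e. λ-theory 𝒯 there are closed terms M, N such that M = N holds in every finitely approximable model, while 𝒯 + {⟨M,N⟩ = ⟨**T**,**F**⟩} is consistent.

The bound in (1) is optimal, since the theory of the graph model Pω is equality of Böhm trees [Bar84], which is Π⁰₂. In (2), M = N does not belong to 𝒯, and the consistent equation ⟨M,N⟩ = ⟨**T**,**F**⟩ has no nontrivial finitely approximable model.

**Scope.** "CPO" is used in the literature both for ω-complete and for directed-complete orders. Theorem A solves Problem 22 in the first sense. In the second sense, Theorem B settles all three questions for the classes listed above. In particular it proves Conjectures 2–4 of [BMS09], on graph models and effective models. The case of arbitrary directed-complete orders is not settled here.

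**Sources of ideas.** Starting an inverse limit from a poset built on the term model comes from [DHP95]. Interpretations that satisfy β only as an inequality are studied by Selinger [Sel03]. The main new ingredient is a poset on which monotonicity alone forces a function to act like a λ-term, wherever it preserves a large set of atoms.

## 2. Conventions

We work in ZFC and use standard facts about the λ-calculus from [Bar84]. In Sections 2–5, κ is fixed and "continuous" means κ-continuous. The reader may take κ = ℵ₀.

The κ-cpos form a cartesian closed category. So any continuous maps app: D → [D→D] and lam: [D→D] → D define an interpretation of terms, continuous in each variable:

$$[\![y]\!]_\rho=\rho(y),\qquad [\![MN]\!]_\rho=\mathrm{app}([\![M]\!]_\rho)([\![N]\!]_\rho),\qquad [\![\lambda y.M]\!]_\rho=\mathrm{lam}\big(d\mapsto[\![M]\!]_{\rho[y:=d]}\big).$$

The pair is a *reflexive structure* if app∘lam = id. The interpretation then validates β. If also lam∘app = id, it validates η. The *theory* of the structure is the set of equations between closed terms that it validates.

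## 3. Rigidity of the term algebra

Let V be a set of κ⁺ variables. Let A be the set of λ-terms over V modulo βη, with its application operation. Choose a representative of each a ∈ A, and let fv(a) be its finite set of free variables.

If tw = t′w for a variable w ∉ fv(t) ∪ fv(t′), then t = t′ by η. In particular A is *extensional*: if ta = t′a for all a, then t = t′.

Call g: A → A **representable** if there is t ∈ A with g(a) = ta for all a. Let H be the set of surjections h: A → A satisfying h(ab) = h(a)h(b). Say that g **respects** h if

$$h(a)=h(b)\ \Longrightarrow\ h(g(a))=h(g(b)).$$

**Lemma 1.** Given at most κ non-representable maps A → A, some h ∈ H is respected by none of them.

*Proof.* **Step 1.** We show that for each non-representable g there is a ∈ A such that

$$\{v\in V: g(v)[v:=a]\ne g(a)\}\quad\text{has size }\kappa^+ .\tag{1}$$

Suppose not, and put $t_v=\lambda v.g(v)$. Then, for each a, we have $t_va=g(a)$ for all but at most κ variables v.

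Fix a countably infinite W ⊆ V. Let V₀ be the set of v such that $t_vw=g(w)$ for every w ∈ W. Its complement has size at most κ. For v, v′ ∈ V₀, choose w ∈ W outside $\mathrm{fv}(t_v)\cup\mathrm{fv}(t_{v'})$. Then $t_vw=t_{v'}w$, so $t_v=t_{v'}$. Call this common value t.

For each a, some v ∈ V₀ satisfies $t_va=g(a)$. So t represents g, a contradiction.

**Step 2.** Enumerate the given maps as $(g_i)_{i<\theta}$ with θ ≤ κ. Choose $a_i$ by Step 1, and let $U_i$ be the corresponding set (1). For $v\in U_i$ put

$$F_i(v)=\{v\}\cup\mathrm{fv}(g_i(v)).$$

The Δ-system lemma says that among κ⁺ finite sets there are κ⁺ whose pairwise intersections all coincide. So we can shrink $U_i$, keeping its size κ⁺, and find a finite set $R_i$ such that:

- $F_i(v)\cap F_i(v')=R_i$ for distinct $v,v'\in U_i$;
- $U_i\cap R_i=\varnothing$.

For fixed i, the *petals* $F_i(v)\setminus R_i$ are pairwise disjoint, and the petal of v contains v. Put

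$$R=\bigcup_{i<\theta}\big(R_i\cup\mathrm{fv}(a_i)\cup\mathrm{fv}(g_i(a_i))\big).$$

By recursion on i, choose $v_i\in U_i$ whose petal avoids R and all previously chosen petals. This is possible because a set of size at most κ meets at most κ pairwise disjoint petals. The $v_i$ are distinct and lie outside R, and $v_j\notin F_i(v_i)$ for j ≠ i.

Let s be the simultaneous substitution $v_i\mapsto a_i$. Then $s(v_i)=a_i=s(a_i)$, whereas

$$s(g_i(v_i))=g_i(v_i)[v_i:=a_i]\ \ne\ g_i(a_i)=s(g_i(a_i)).$$

The image of s is the algebra of terms over $V'=V\setminus\{v_i:i<\theta\}$. A bijection V′ → V induces an isomorphism r from that algebra onto A. Then h = r∘s belongs to H, and no $g_i$ respects it. ∎

Call G ⊆ H **thin** if there is a family of at most κ non-representable maps such that each h ∈ G is respected by one of them. We have:

- Subsets of thin sets, and unions of at most κ thin sets, are thin.
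- H is not thin, by Lemma 1.
- A map that respects every member of a non-thin set is representable.
- Every singleton {h} is thin. Indeed, the maps k∘h, for k: A → A, all respect h. They are pairwise distinct and there are more than |A| of them, so one is not representable.

We now iterate thinness along infinite sequences, as in an infinite Fubini product of ideals. Let $\Theta=H^{\mathbb N}$. Let $H^*$ be the set of finite words over H, with empty word ε. For B ⊆ Θ and $\nu\in H^*$, put B/ν = {b : νb ∈ B}.

Call B **null** if there are thin sets $(G_\nu)_{\nu\in H^*}$ such that every sequence $h_0h_1\cdots\in B$ satisfies $h_n\in G_{h_0\cdots h_{n-1}}$ for some n.

**Lemma 2.**

(a) Subsets of null sets, and unions of at most κ null sets, are null. The set Θ is not null.

(b) If {h : B/h is not null} is thin, then B is null. In particular, B is null if all its members begin with the same letter.

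*Proof.* (a) For a union, take at each word the union of the witnessing thin sets. Given any thin sets $(G_\nu)$, we can recursively choose $h_n\notin G_{h_0\cdots h_{n-1}}$, so they do not witness that Θ is null.

(b) Let $G_\varepsilon$ be the given thin set. For $h\notin G_\varepsilon$, let $(G_{h\nu})_\nu$ witness that B/h is null. Let all remaining $G_\nu$ be empty. This family witnesses that B is null. The last assertion follows because singletons are thin. ∎

Define the set of **active words** of B by

$$\mathrm{Act}(B)=\{\nu\in H^*: B/\nu\text{ is not null}\}.$$

Lemma 2 gives the following properties.

- **(A1)** Act is monotone and preserves unions of at most κ sets. Also Act(Θ) = $H^*$, and Act(B) = ∅ if B has at most one element.
- **(A2)** If ν ∈ Act(B), then {h : νh ∈ Act(B)} is not thin.
- **(A3)** Act(B ∩ νΘ) consists of the words of Act(B) that have ν as a prefix.

To check (A3), consider (B ∩ νΘ)/μ. If μ extends ν, it equals B/μ. If μ and ν are incomparable, it is empty. If μ is a proper prefix of ν, all its members begin with the same letter.

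## 4. The initial cpo

For a word $\mu=h_0\cdots h_{n-1}$, put $\hat\mu=h_{n-1}\circ\cdots\circ h_0\in H$, with $\hat\varepsilon=\mathrm{id}$.

An element x of **X** consists of a *support* |x| ⊆ Θ and a *label* x(ν) ∈ A for each ν ∈ Act(|x|), subject to

$$x(\nu\mu)=\hat\mu(x(\nu))\qquad\text{whenever }\nu,\ \nu\mu\in\mathrm{Act}(|x|).\tag{2}$$

Put x ≤ y if |x| ⊆ |y| and the labelling of y extends that of x.

The element with empty support is least. A directed family of size at most κ has a supremum, obtained by taking the unions of the supports and of the labellings. By (A1) this labels every active word, and (2) holds by directedness. So X is a κ-cpo.

Comparable elements with the same support are equal. Consequently:

**(C)** A monotone map into X is continuous as soon as its support sends suprema of directed sets of size at most κ to unions.

We use two kinds of elements.

- For b ∈ Θ, the atom $\delta_b$ has support {b} and no labels. Thus $\delta_b\le x$ if and only if b ∈ |x|.
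- For ν ∈ Act(B) and a ∈ A, the element [B,ν,a] has support B ∩ νΘ and label $\hat\mu(a)$ at each active word νμ. It is well defined by (A3).

By (2) and (A3),

$$C\subseteq|x|\ \text{ and }\ \nu\in\mathrm{Act}(C)\quad\Longrightarrow\quad[C,\nu,x(\nu)]\le x.\tag{3}$$

Define an application on X by

$$|x*y|=|x|\cap|y|,\qquad (x*y)(\nu)=x(\nu)\,y(\nu).$$

It satisfies (2) because each $\hat\mu$ preserves application. It is monotone, and it is continuous in each argument by (C). So i(x) = (y ↦ x∗y) defines a continuous map i: X → [X→X].

**Proposition 3.** For every monotone f: X → X there is a greatest u ∈ X such that u∗x ≤ f(x) for all x. Its support is

$$B_f=\{b\in\Theta: b\in|f(\delta_b)|\}.$$

*Proof.* If $b\in B_f\cap|x|$, then $\delta_b\le x$ and so $b\in|f(\delta_b)|\subseteq|f(x)|$. Thus

$$B_f\cap|x|\subseteq|f(x)|.\tag{4}$$

For $\nu\in\mathrm{Act}(B_f)$, (4) and (A3) allow us to define a map $f_\nu:A\to A$ by

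$$f_\nu(a)=f([B_f,\nu,a])(\nu).$$

*The output label at ν depends only on the input label at ν.* Precisely,

$$f(x)(\nu)=f_\nu(x(\nu))\qquad\text{for }\nu\in\mathrm{Act}(B_f\cap|x|).\tag{5}$$

To see this, put $y=[B_f\cap|x|,\nu,x(\nu)]$. By (3) we have y ≤ x, and by definition $y\le[B_f,\nu,x(\nu)]$. By (4) and (A3), f(y) has a label at ν. By monotonicity, both sides of (5) equal that label.

*Each $f_\nu$ is representable.* Suppose ν and νμ lie in $\mathrm{Act}(B_f)$, and let $x=[B_f,\nu,a]$. Apply (2) to f(x), and then (5) at νμ. This gives

$$\hat\mu(f_\nu(a))=f(x)(\nu\mu)=f_{\nu\mu}(\hat\mu(a)).\tag{6}$$

Hence $f_\nu$ respects every h with $\nu h\in\mathrm{Act}(B_f)$. By (A2) these h form a non-thin set. So there is $t_\nu\in A$ with $f_\nu(a)=t_\nu a$ for all a.

*The $t_\nu$ form a labelling.* By (6),

$$\hat\mu(t_\nu)\,\hat\mu(a)=t_{\nu\mu}\,\hat\mu(a)\qquad\text{for all }a.$$

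Since $\hat\mu$ is surjective and A is extensional, $\hat\mu(t_\nu)=t_{\nu\mu}$. So there is u ∈ X with support $B_f$ and labels $t_\nu$. By (4) and (5), u∗x ≤ f(x) for all x.

*The element u is greatest.* Suppose u′∗x ≤ f(x) for all x. Taking $x=\delta_b$ shows $|u'|\subseteq B_f$. For ν ∈ Act(|u′|) and a ∈ A, taking x = [|u′|,ν,a] gives

$$u'(\nu)\,a=f(x)(\nu)=t_\nu a.$$

By extensionality $u'(\nu)=t_\nu$. Hence u′ ≤ u. ∎

Write j(f) for the element given by Proposition 3. The map j: [X→X] → X is monotone by its defining property. Suprema in [X→X] are pointwise, so $B_{\sup_k f_k}=\bigcup_k B_{f_k}$ for directed families of size at most κ. By (C), j is continuous.

By definition i(j(f)) ≤ f and x ≤ j(i(x)). The last two elements have the same support, because $B_{i(x)}=|x|$. Therefore

$$j\circ i=\mathrm{id},\qquad i\circ j\le\mathrm{id}.\tag{7}$$

Interpret terms in X using app = i and lam = j. For a map σ from variables to A, let M[σ] ∈ A be the result of substituting σ in M.

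**Proposition 4.** Suppose B ⊆ |ρ(y)| for every variable y. Then $B\subseteq\big|[\![M]\!]^X_\rho\big|$, and for each ν ∈ Act(B),

$$[\![M]\!]^X_\rho(\nu)=M[\rho_\nu],\qquad\text{where }\rho_\nu(y)=\rho(y)(\nu).$$

*Proof.* Use induction on M, for all B and ρ simultaneously. Variables and applications are immediate.

Let M = λy.P and $f(x)=[\![P]\!]^X_{\rho[y:=x]}$. For b ∈ B, the induction hypothesis for {b} and $\rho[y:=\delta_b]$ gives $b\in B_f$. Hence B ⊆ |j(f)|.

Now let ν ∈ Act(B), a ∈ A and x = [B,ν,a]. The element j(f)∗x has a label at ν and lies below f(x). Together with the induction hypothesis for B ∩ νΘ and ρ[y:=x], this gives

$$j(f)(\nu)\,a=f(x)(\nu)=P\big[\rho_\nu[y:=a]\big]=M[\rho_\nu]\,a.$$

Extensionality completes the proof. ∎

Take B = Θ, and let ρ be constant with value [Θ,ε,**I**]. For closed M we obtain

$$[\![M]\!]^X=[\Theta,\varepsilon,M].\tag{8}$$

This element is maximal in X, because it has full support. Its label at ε is the βη-class of M.

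## 5. Proof of Theorem A

### 5.1 The theory λβη

We apply Scott's inverse limit construction [Sco72, SP82] to the embedding–projection pair (7). Put

$$D_0=X,\quad D_{n+1}=[D_n\to D_n],\quad (i_0,j_0)=(i,j),$$

$$i_{n+1}(f)=i_n\circ f\circ j_n,\qquad j_{n+1}(f)=j_n\circ f\circ i_n .$$

Let D be the inverse limit along the $j_n$. The standard theorem says the following. The projections $\pi_n:D\to D_n$ have continuous sections $e_n$ with $e_n\pi_n\le\mathrm{id}$. There is an isomorphism lam: [D→D] → D with $\pi_{n+1}(\mathrm{lam}\,f)=\pi_n\circ f\circ e_n$.

The theorem applies to κ-cpos. Their inverse limits are κ-cpos, with componentwise suprema, and the function space functor preserves suprema of increasing sequences of morphisms.

Write app = lam⁻¹, d·d′ = app(d)(d′), π = π₀ and e = e₀. Since π = j∘π₁,

$$\pi(\mathrm{lam}\,f)=j(\pi\circ f\circ e).\tag{9}$$

Apply (9) to f = app(d). Using i∘j ≤ id and e∘π ≤ id, we get

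$$\pi(d)*\pi(d')\le\pi\big(d\cdot e(\pi(d'))\big)\le\pi(d\cdot d').\tag{10}$$

We claim that, for every term M and every environment ρ in D,

$$[\![M]\!]^X_{\pi\circ\rho}\le\pi\big([\![M]\!]^D_\rho\big).\tag{11}$$

The proof is by induction on M. Variables are immediate, and applications follow from (10). For an abstraction, (9), the induction hypothesis and π∘e = id give

$$\pi\big([\![\lambda y.P]\!]^D_\rho\big)=j\big(x\mapsto\pi[\![P]\!]^D_{\rho[y:=e(x)]}\big)\ \ge\ j\big(x\mapsto[\![P]\!]^X_{(\pi\circ\rho)[y:=x]}\big).$$

The right side is $[\![\lambda y.P]\!]^X_{\pi\circ\rho}$, as required.

For closed M, the left side of (11) is maximal by (8). Hence

$$\pi\big([\![M]\!]^D\big)=[\Theta,\varepsilon,M].$$

So closed terms with the same interpretation in D are βη-convertible. The converse holds because lam is an isomorphism. This proves part 1.

### 5.2 The theory λβ

On the same D, define continuous maps

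$$\mathrm{app}'(d)=\mathrm{app}(d\cdot[\![\mathbf I]\!]),\qquad \mathrm{lam}'(f)=\mathrm{lam}(z\mapsto z\cdot\mathrm{lam}\,f).$$

Then $\mathrm{app}'(\mathrm{lam}'f)=\mathrm{app}([\![\mathbf I]\!]\cdot\mathrm{lam}\,f)=f$, so this is a reflexive structure. By induction, it interprets M as the first structure interprets M°, where

$$x^\circ=x,\qquad(\lambda x.M)^\circ=\lambda z.z(\lambda x.M^\circ),\qquad(MN)^\circ=M^\circ\,\mathbf I\,N^\circ$$

and z is fresh. Part 2 therefore follows from part 1 and the next lemma.

**Lemma 5.** If $M^\circ=_{\beta\eta}N^\circ$, then $M=_\beta N$.

*Proof.* Consider two sorts of terms:

$$P::=x\mid\lambda z.zU\ \ (z\text{ not free in }U)\mid UP,\qquad\qquad U::=\lambda x.P\mid P\,\mathbf I\mid\mathbf I\,U.$$

Since **I** is not a P-term, each term has at most one parse in each sort. Define translations

$$x^-=x,\qquad(\lambda z.zU)^-=U^+,\qquad(UP)^-=U^+P^-,$$

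$$(\lambda x.P)^+=\lambda x.P^-,\qquad(P\,\mathbf I)^+=\lambda x.P^-x\ \ (x\text{ fresh}),\qquad(\mathbf I\,U)^+=U^+.$$

Both sorts are closed under substituting P-terms for free variables. The translations commute with these substitutions and preserve free variables. Every U⁺ is an abstraction, so $\lambda x.U^+x=_\beta U^+$ for fresh x.

We claim that a βη-step preserves the sort of a term and the β-class of its translation. Steps inside a constituent P or U are handled by induction. Inspection of the grammar leaves four cases:

- (λx.P)P′ → P[x:=P′], in sort P;
- λx.Ux → U, with x not free in U, in sort U;
- (λz.zU)**I** → **I**U, in sort U;
- **I**U → U, in sort U.

The first translates to a β-step. In the second and third, the two sides translate to λx.U⁺x and U⁺. In the fourth, the translations coincide. This proves the claim.

Each M° is a P-term, and $(M^\circ)^-=_\beta M$ by induction. If $M^\circ=_{\beta\eta}N^\circ$, the Church–Rosser theorem gives a common reduct P. Then $M=_\beta P^-=_\beta N$. ∎

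This completes the proof of Theorem A.

**Remark.** The poset X is not directed complete. Its elements with finite support form a directed set, and every [Θ,ε,a] is a minimal upper bound of that set. Hence D, which has X as a retract, is not directed complete either.

## 6. Finitely approximable models

We use λ-algebras [Bar84, §5.2], so as to include models without enough points. In a λ-algebra, closed terms denote elements, and β-equations with free variables hold for all values of those variables. The points of a reflexive object in any cartesian closed category form a λ-algebra [Bar84, §5.5]. A λ-algebra is nontrivial if and only if **T** ≠ **F** in it. We write closed terms for their denotations.

**Definition.** A **finitely approximable model** is a λ-algebra D with a directed-complete partial order such that:

1. application is Scott-continuous in each argument;
2. **I** is the supremum of a directed set 𝒫 ⊆ D;
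3. for every p ∈ 𝒫 there is a finite E ⊆ D such that each x ∈ D has some e ∈ E with px ≤ e ≤ x.

### 6.1 The standard models are finitely approximable

In each case below, application and abstraction are continuous. So it suffices to write the identity morphism as a directed supremum of morphisms satisfying condition 3, and to let 𝒫 consist of their abstractions.

*FS-domains.* The existence of such a family is the definition of an FS-domain. The class contains all bifinite domains and all bounded-complete continuous domains, of any cardinality [AJ94, §4.2].

*Countably based continuous domains.* Jung proved that the countably based FS-domains form the largest cartesian closed full subcategory of the pointed countably based continuous domains [Jun90; AJ94, §4.3]. If such a domain D is reflexive, then D×D and [D→D] are retracts of D. The retracts of D therefore form a cartesian closed full subcategory, and D is an FS-domain.

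*Stable and strongly stable models.* In a dI-domain, let S range over the finite sets of prime elements that are downward closed among the primes. Put $p_S(x)=\bigvee\{q\in S:q\le x\}$. These maps are stable and have finite images. They are directed in the stable order, with supremum the identity. Take E to be the image of $p_S$. In a dI-domain with coherence, $p_S$ is also strongly stable, since it lies below the identity and preserves nonempty meets.

*Relational models.* The points are the subsets of a set W. For finite S ⊆ W, the morphism {([a],a) : a ∈ S} acts on points as x ↦ x ∩ S. The directed union of these morphisms is the identity.

### 6.2 One equation can express infinitely many

Write $\bar n$ for the n-th Church numeral.

**Proposition 6.** There are closed terms L, R and Nth with the following properties.

(a) For variables a, b and every n,

$$\mathrm{Nth}\,(Lab)\,\bar n=_\beta a\,\bar n,\qquad \mathrm{Nth}\,(Rab)\,\bar n=_\beta b\,\bar n.$$

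(b) For elements a, b of any finitely approximable model,

$$Lab=Rab\quad\Longleftrightarrow\quad a\bar n=b\bar n\ \text{ for all }n.$$

*Proof.* Let $(l_n,r_n)_{n\ge0}$ be a computable enumeration of all ordered pairs of distinct natural numbers. Since recursive functions are λ-definable, there are closed terms Next and Side with

$$\mathrm{Next}\,\bar n\,\bar l_n=_\beta\bar l_{n+1},\qquad \mathrm{Next}\,\bar n\,\bar r_n=_\beta\bar r_{n+1},$$

$$\mathrm{Side}\,\bar n\,\bar l_n=_\beta\mathbf T,\qquad \mathrm{Side}\,\bar n\,\bar r_n=_\beta\mathbf F.$$

Let Succ be the successor term. The fixed point theorem gives a closed term G with

$$G\,p\,a\,b\,n\,u=_\beta\big\langle\,\mathrm{Side}\,n\,u\,(an)\,(bn),\ \ G\,p\,a\,b\,(\mathrm{Succ}\,n)\,(\mathrm{Next}\,n\,(p\,u))\,\big\rangle.$$

Put

$$L=\lambda ab.\,G\,\mathbf I\,a\,b\,\bar0\,\bar l_0,\qquad R=\lambda ab.\,G\,\mathbf I\,a\,b\,\bar0\,\bar r_0,\qquad \mathrm{Nth}=\lambda sn.\,n\,(\lambda y.y\mathbf F)\,s\,\mathbf T.$$

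Unfolding G shows that Lab and Rab are streams with n-th entries $a\bar n$ and $b\bar n$. This proves (a), and hence the forward implication of (b).

For the converse, suppose $a\bar n=b\bar n=c_n$ for all n. Write $\gamma_n(p,u)=G\,p\,a\,b\,\bar n\,u$. For $u\in\{\bar l_n,\bar r_n\}$ we have

$$\gamma_n(p,u)=\big\langle c_n,\ \gamma_{n+1}(p,\mathrm{Next}\,\bar n\,(pu))\big\rangle.\tag{12}$$

In particular $R_n:=\gamma_n(\mathbf I,\bar r_n)$ satisfies $R_n=\langle c_n,R_{n+1}\rangle$. Pairing and the maps $\gamma_n$ are monotone, because they are given by application.

Fix p ∈ 𝒫. By the pigeonhole principle, the numerals of two distinct numbers l and r have the same witness e in condition 3. Then $p\bar l\le e\le\bar r$. So there is m with $p\bar l_m\le\bar r_m$. By (12) and p ≤ **I**,

$$\gamma_m(p,\bar l_m)\le\big\langle c_m,\ \gamma_{m+1}(\mathbf I,\mathrm{Next}\,\bar m\,\bar r_m)\big\rangle=R_m.$$

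For n < m we use $p\bar l_n\le\bar l_n$ instead, and obtain

$$\gamma_n(p,\bar l_n)\le\big\langle c_n,\ \gamma_{n+1}(p,\bar l_{n+1})\big\rangle.$$

Downward induction from m gives $\gamma_0(p,\bar l_0)\le R_0$. This holds for every p ∈ 𝒫, so by continuity

$$Lab=\sup_{p\in\mathcal P}\gamma_0(p,\bar l_0)\le R_0=Rab.$$

The sequence $(r_n,l_n)$ also enumerates all pairs of distinct numbers. The symmetric argument therefore gives Rab ≤ Lab. ∎

**Lemma 7.** There are closed terms $\mathsf M$ and $\mathsf N$ such that, for every Turing machine e run on empty input:

- if e halts, then $\mathsf M\bar e=_\beta\mathbf T$ and $\mathsf N\bar e=_\beta\mathbf F$;
- if e does not halt, then $\mathsf M\bar e=\mathsf N\bar e$ in every finitely approximable model.

*Proof.* Choose a closed term Z such that $Z\bar e\bar n$ converts to **F** if e halts within n steps, and to **T** otherwise. Choose a closed term Time such that $\mathrm{Time}\,\bar e$ converts to the numeral of the halting time whenever e halts. Put

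$$\mathsf M=\lambda e.\,\mathrm{Nth}\,\big(L\,(\lambda n.\mathbf T)\,(Ze)\big)\,(\mathrm{Time}\,e),$$

$$\mathsf N=\lambda e.\,\mathrm{Nth}\,\big(R\,(\lambda n.\mathbf T)\,(Ze)\big)\,(\mathrm{Time}\,e).$$

If e halts, apply Proposition 6(a). Otherwise $Z\bar e\bar n=_\beta\mathbf T$ for all n, and Proposition 6(b) applies. ∎

### 6.3 Proof of Theorem B

Let $\mathcal E_e$ be the equation $\langle\mathsf M\bar e,\mathsf N\bar e\rangle=\langle\mathbf T,\mathbf F\rangle$. If e halts, $\mathcal E_e$ is a β-conversion. If e does not halt, $\mathcal E_e$ fails in every nontrivial finitely approximable model, since there it would imply **T** = **F**.

**Part 1.** Let e(k,n) be a machine, computable from k and n, that runs the k-th partial recursive function on n. Let the closed term C define the function e(k,n). Put

$$a_k=\lambda n.\langle\mathsf M(C\bar kn),\mathsf N(C\bar kn)\rangle,\qquad b=\lambda n.\langle\mathbf T,\mathbf F\rangle.$$

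In a nontrivial finitely approximable model, $a_k\bar n=b\bar n$ holds if and only if e(k,n) halts. By Proposition 6(b), the equation $La_kb=Ra_kb$ holds if and only if the k-th function is total. Totality is Π⁰₂-complete.

**Part 2.** By Kleene's recursion theorem there is a machine e that enumerates the consequences of $\mathcal T+\mathcal E_e$ and halts exactly when it finds **T** = **F**.

If e halted, $\mathcal E_e$ would be a β-conversion, so 𝒯 itself would prove **T** = **F**. Hence e does not halt, which means that $\mathcal T+\mathcal E_e$ is consistent. By Lemma 7, $\mathsf M\bar e=\mathsf N\bar e$ holds in every finitely approximable model. Take $M=\mathsf M\bar e$ and $N=\mathsf N\bar e$. ∎
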